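# Intramolecular chaos just above the dissociation threshold for almost all masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast Lyapunov Indicator (FLI) maps of carbonyl sulfide (OCS) suggest that its chaotic motion near dissociation is organized by collinear hyperbolic periodic orbits. We prove that such chaos exists for triatomic Morse and Sorbie–Murrell potentials with one attractive exit channel. For almost all masses, and for all but countably many energies in an interval just above the threshold, the flow has horseshoes of collinear orbits with arbitrarily large stretching of the weak bond. The coupling need not be small, and no convexity or splitting condition is assumed. The proof shows that a coincidence of the separatrices on an open set of masses would extend to extreme kinetic energy matrices, where it is impossible.

## I. Introduction

Statistical theories of chemical reactions rest on the irregular motion of highly excited molecules. Most of what is known about this motion comes from integrating trajectories. Such calculations cover finitely many orbits for a finite time, and it is hard to turn them into statements about invariant sets.

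OCS is a standard example [1–4]. Shchekinova, Chandre, Lan and Uzer [5] mapped its phase space with the FLI. They observed strong chaos when the CS stretch is highly excited, and associated it with collinear hyperbolic periodic orbits. They also asked whether a barrier separates the regimes seen near dissociation. Separatrices of this kind have been used in rate theory since Davis and Gray [6].

Rigorous work has taken two routes. The first follows Moser [7] and McGehee [8] and measures the splitting of the separatrices of infinity in a perturbative limit. It covers the weakly forced Morse oscillator [9] and the restricted three-body problem at large Jacobi constant [10]. The closest molecular result, by Borondo, Fontich and Martín [11], concerns an atom scattered by a corrugated Morse surface. It requires high energy and a nonzero coefficient defined by an auxiliary equation.

The second route obtains homoclinic orbits from area preservation [12]. De Paulo and Salomão and their collaborators [13–15] developed it for saddle points of the potential, using transverse foliations obtained under convexity or index conditions. It gives positive entropy *provided that the separatrices do not coincide*.

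In this article, we remove that proviso for triatomic molecules at almost all masses. The potential is held fixed, and the masses need not be near any limit. We obtain the following picture. Just above the threshold, an analytic barrier separates the escaping collinear trajectories from the returning ones. For almost all masses and all but countably many such energies, horseshoes accumulate on this barrier. The main step is a global continuation in the masses. A continuation of similar spirit was used for periodic tori of twist maps in Ref. [16].

Section II gives the model and the hypotheses. Section III constructs the barrier and estimates the tangent flow. The theorem is stated and proved in Sec. IV.

## II. The model

Let $R_1,R_2,R_3$ be the CS, CO and OS distances. The planar Hamiltonian of Ref. [5] leaves the collinear subspace invariant. On it $R_3=R_1+R_2$ and
$$H=\tfrac12\mu_1P_1^2+\tfrac12\mu_2P_2^2-\mu_3P_1P_2+V,$$
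where $\mu_1=m_C^{-1}+m_S^{-1}$, $\mu_2=m_C^{-1}+m_O^{-1}$ and $\mu_3=m_C^{-1}$. The potential is built from
$$V_i=D_i\bigl(1-e^{-\beta_i(R_i-R_i^*)}\bigr)^2,\qquad V_I=Q(R_1,R_2,R_3)\prod_{i=1}^3\bigl(1-\tanh\gamma_i(R_i-R_i^{(0)})\bigr),$$
with $Q$ a polynomial. Put $u=R_1$, $x=R_2-R_2^*$ and
$$V=V_2(x)+W(u,x),\qquad W=V_1-D_1+V_3-D_3+V_I .$$
The energy $E$ is thus measured from the CO + S threshold. We assume the following.

**(H1)** *The exit channel is attractive.* The leading term of $W$ as $u\to\infty$ is $-g(x)w(u)$, where $w(u)=u^ke^{-\beta u}$, $\beta>0$ and $g(0)>0$.

**(H2)** *It is the only exit, and the threshold is regular.* The component of $\{V\le0\}$ containing the channel lies in $R_1,R_2>0$, has no other unbounded part, and contains no critical point with $V=0$.

**(H3)** The largest zero of $W(\cdot,0)$ is simple.

We work over the component in (H2) and its continuation to small $E>0$. By the form of $W$, the asymptotics in (H1) hold for $u$ in a complex strip and for small complex $x$, so they can be differentiated. Hypothesis (H1) is automatic if $V_I$ decays faster than the Morse terms. The regularity conditions in (H2) and (H3) exclude only countably many values of the constant term of $Q$, because a real analytic function has countably many critical values.

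**The OCS surface of Ref. [3] satisfies (H1)–(H3).** It has $V_I=0$ and, in atomic units,

| $i$ | $D_i$ | $\beta_i$ | $R_i^*$ |
|---|---|---|---|
| 1 | 0.08518 | 1.5000 | 2.9759 |
| 2 | 0.21238 | 1.6251 | 2.2559 |
| 3 | 0.16000 | 1.1589 | 2.8037 |

Here $V>0$ on the coordinate half-axes, and $D_2>D_1$ closes the other channel. Let $y_i=e^{-\beta_i(R_i-R_i^*)}$. At a critical point, $V_3'=-V_1'=-V_2'=q$, and $q>0$ because $R_3^*<R_1^*+R_2^*$. From $V_i'=2\beta_iD_iy_i(1-y_i)$ we get
$$V_1-D_1<\frac q{2\beta_1},\qquad V_2<\frac q{2\beta_2},\qquad V_3-D_3<-\frac q{\beta_3}.$$
Since $\beta_3<\beta_1,\beta_2$, the sum is negative. The first and third inequalities also hold at critical points of $W(\cdot,0)$, which gives (H3).

We return to the general case. Choose units with $\mu_2=V_2''(0)=1$, and set
$$a=\frac{m_O}{m_C+m_O},\qquad m=\frac{m_S}{a(1-a)(m_O+m_C+m_S)}.$$
In the coordinates $R=u+ax$, $P=P_1$, $p=P_2-aP_1$,
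$$H=\frac{P^2}{2m}+\frac{p^2}2+V_2(x)+U(R,x),\qquad U(R,x)=W(R-ax,x).\tag1$$
The physical mass ratios fill an open subset of the half-plane $m>0$, $a\in\mathbb R$. We use the whole half-plane and call its points *masses*. Time reversal $(P,p)\mapsto(-P,-p)$ is denoted by $\iota$.

## III. The exit channel and the tangent flow

Fix a compact rectangle $\mathcal M$ of masses. We take $0<E<\delta(\mathcal M)$, with $\delta(\mathcal M)$ small enough for the estimates of this section, and write $s=\sqrt E$. The positive constants $c,C$ are uniform in $\mathcal M$ and independent of $E$.

### A. The barrier

Choose $R_0$ so that, for $R\ge R_0$, the first and second derivatives of $U$ are $O(w(R))$ and
$$cw\le -U,\ U_R,\ -U_{RR}\le Cw .$$
In this region
$$\dot P=-U_R<0,\qquad d(P^2)/dR=-2mU_R.\tag2$$
Hence there is a $C_1$ such that an outgoing orbit with $P^2>C_1w(R)$ escapes with positive speed. In particular $P^2\le C_1w$ on any excursion that returns.

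Define $R_E$ by $w(R_E)=s^3$. We use the sections $\Sigma^\pm=\{H=E,\ R=R_E,\ \pm P>0\}$, with coordinate $z=p+ix$. Let $(J,\varphi)$ be action-angle variables for $p^2/2+V_2=h(J)$, with $z=\sqrt{2J}e^{i\varphi}+O(J)$. Define $J_E\sim s^2$ by $h(J_E)=E$.

In the *far zone* $R\ge R_E$, $P^2\le2C_1s^3$, we have $J=J_E+O(s^3)$ and $\Omega:=\dot\varphi=1+O(s^2)$. Solving $H=E$ gives $J=J_E-K(R,P,\varphi)$, and $K$ is the Hamiltonian for $(R,P)$ with $\varphi$ as time. Since $H_{JJ}=O(1)$ and $H_{RJ}=O(w/s)$, implicit differentiation gives
$$K_P=\frac P{m\Omega},\quad K_R=\frac{U_R}\Omega,\quad K_{PP}>0,\quad K_{RR}<0,\quad K_{RP}=O(w).\tag3$$

**Lemma 1.** *The points of $\Sigma^+$ that escape without turning form a closed disk $\mathcal D^+=\{J\le J^*(\varphi)\}$ of area $2\pi J_E$. The function $J^*$ is analytic in $(\varphi,m,a,E)$. The escape speed is zero on $\partial\mathcal D^+$ and positive inside.*

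*Proof.* Let $\chi=\varphi-\varphi_0$. Define $\bar R(\chi)$ by $g(0)w(\bar R)=2m/(\beta\chi)^2$, and $\chi_0$ by $\bar R(\chi_0)=R_E$. Substitute
$$R=\bar R+\frac{2\xi}\beta,\qquad P=\frac{2m(1+\nu)}{\beta\chi}.$$
The equations become
$$\chi\xi'=\nu+o(1),\qquad \chi\nu'=1+\nu-e^{-2\xi}+o(1).$$
The errors tend to zero with $s$, uniformly for $\chi\ge\chi_0$ and for $(\xi,\nu)$ in a fixed small complex ball. By Cauchy's estimates, so do their Lipschitz constants on a smaller ball.

In the time $\log\chi$, the linear part has eigenvalues $2$ and $-1$, with stable direction $(1,-1)$. The Lyapunov–Perron contraction therefore gives a unique small bounded solution for each small value of $\xi(\chi_0)$. If the substitution is frozen at real parameters, the contraction also works for nearby complex $(\varphi_0,m,a,E)$. We thus obtain, at each angle on $\Sigma^+$, an orbit escaping with zero speed and depending analytically on the angle and the parameters.

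Now compare two far-zone solutions that start at the same $(R,\varphi)$, and suppose that the one with smaller $P$ escapes. By (3), their difference satisfies
$$\delta R\ge0,\qquad \delta P\ge\delta P(0)\exp\Bigl(-C\!\int w\,d\varphi\Bigr).$$
The integral is taken along the lower solution and is finite by (2). So the upper solution escapes with positive speed. It follows that orbits above the zero-speed orbit escape with positive speed, and that those below it return. This describes $\mathcal D^+$.

Finally, $\oint J\,d\varphi$ is the same on all sections $R=\text{const}$ of the cylinder of zero-speed orbits. It tends to $2\pi J_E$ as $R\to\infty$. ∎

This cylinder is the barrier. Put $\mathcal D^-=\iota\mathcal D^+$. A point of $\mathcal D^-$ *lands* if its forward orbit meets $\mathcal D^+$, and the orbit segment between the disks is then a *passage*. An orbit meets each disk at most once.

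Let $N$ be the total time that an orbit from $\mathcal D^-$ spends in the *core* $\{R<R_0+1\}$. By (2), a point lands exactly when $N<\infty$, and a passage leaves the core at most $CN$ times. The function $N$ is lower semicontinuous in the initial point and the parameters.

### B. Action and rotation

The FLI is $\max_{t'\le t}\log\|v(t')\|$, where $v$ solves the tangent equation. Our estimates concern the rotation of $v$.

Use complex coordinates $(P+iR,\ p+ix)$, and let $X$ be the Hamiltonian vector field. If $v$ is tangent to the energy level and not parallel to $X$, the two vectors span a Lagrangian plane. Hence
$$\theta=\arg\det(X,v)=\arg(X_1v_2-X_2v_1)$$
is defined. For a passage, let $\Theta$ be the increment of $\theta$, and let $A=\int(P\,dR+p\,dx)$.

**Lemma 2.** *For every passage and every such $v$,*
$$\Theta\ge-2\pi,\qquad A\ge cN,\qquad A-J_E\Theta\ge cN-C.\tag4$$

*Proof.* Let $Y$ be the complex matrix with columns $X,v$. The unitary matrix $Y\bar Y^{-1}$ has determinant $e^{2i\theta}$. Its two eigenvalues cross $1$ only counterclockwise, because the kinetic energy is positive definite. This is the positivity of the Maslov index [17]. Each eigenangle therefore drops by at most $2\pi$, and $\Theta\ge-2\pi$.

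*The part of the passage with $R\le R_E$.* By (H2) and compactness, every orbit segment of duration one that starts in the core has action at least $c$. So this part has action at least $cN$.

Adding a real multiple of $X$ to $v$ changes neither $\det(X,v)$ nor its time derivative. For $v\perp X$ we have $|\det(X,v)|=|X||v|$. Thus $|\dot\theta|\le2\|DX\|\le C$.

By (2), a monotone leg in the channel whose outer end is at $R'\le R_E$ lasts at most
$$C\int_{R_0}^{R'}\frac{dR}{\sqrt{w(R)-w(R')}}\le Cs^{-3/2}.$$
This part of the passage therefore contributes at most $Cs^{1/2}(N+1)$ to $J_E\Theta$.

*An excursion beyond $R_E$.* Take the representative of $v$ modulo $X$ with $\delta\varphi=0$. Then
$$v_2=O(s^{1/2})|v_1|,\qquad X_1=O(s^{3/2}),\qquad X_2=iz(1+o(1)),$$
so $\det(X,v)=-izv_1(1+o(1))$. By (3),
$$\frac d{d\varphi}(\delta R\,\delta P)=K_{PP}\,\delta P^2-K_{RR}\,\delta R^2>0.$$
The vector $v_1=\delta P+i\,\delta R$ thus crosses the coordinate axes at most once. Hence $\Delta\theta\le\Delta\varphi+C$, however long the excursion lasts.

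Moreover $h(J)-h(J_E)=-P^2/2m-U\ge-P^2/2m$. Since $h'$ and $\Omega$ are close to one,
$$P\dot R+(J-J_E)\dot\varphi\ge0.$$
The form $p\,dx-J\,d\varphi$ has a primitive of size $O(s^2)$. So the excursion contributes at least $-Cs^2$ to $A-J_E\Theta$.

Summing the contributions gives (4) for small $s$. ∎

### C. Passages depend continuously up to the end of an arc

**Lemma 3.** *Let $\eta$ be a compact simple regular arc in $\mathcal D^+$, with continuous tangent angle $\vartheta$. Then*
$$\int_\eta p\,dx\le J_E\max_{\tau_1\le\tau_2}\bigl[\vartheta(\tau_2)-\vartheta(\tau_1)\bigr]+C_E,$$
*where $C_E$ does not depend on $\eta$.*

*Proof.* For $z\notin\eta$, let $\omega(z)$ be the increment of $\arg(\eta-z)$. Suppose that $\omega(z)>0$. The simple arc $\log(\eta-z)$ then has a subarc $[\tau_1,\tau_2]$ that crosses a horizontal strip of height $\omega(z)$ and stays inside it.

We apply Hopf's secant argument [18]. The turning of this subarc equals the rotation of the secants from its first point plus that of the secants to its last point. All these secants lie in the closed upper half-plane, so the turning is at least $-\pi$. Hence
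$$\omega(z)\le\vartheta(\tau_2)-\vartheta(\tau_1)+\pi.$$

The continuous one-form $(2\pi)^{-1}\int_{\mathcal D^+}d\arg(\,\cdot-z)\,d^2z$ is a primitive of area on $\mathcal D^+$. It therefore differs from $p\,dx$ by the differential of a bounded function. Integrating the last inequality over $\mathcal D^+$, whose area is $2\pi J_E$, proves the lemma. ∎

**Lemma 4.** *Let $\zeta(\tau)$, $0\le\tau\le1$, be a simple regular arc in $\mathcal D^-$. If $\zeta(\tau)$ lands for $\tau<1$, with landing time continuous in $\tau$, then $\zeta(1)$ lands.*

*Proof.* Otherwise $N(\tau)\to\infty$ as $\tau\to1$. The landing points form a simple regular arc $\eta(\tau)$, $\tau<1$. Take $v$ with initial value $\zeta'(\tau)$.

On the tangent planes of $\mathcal D^+$, the map $v\mapsto\det(X,v)$ is an isomorphism. It preserves orientation, as one sees at the point where $X_2=0$. Since $\mathcal D^+$ is a compact disk, $\vartheta(\tau)=\Theta(\tau)+O(1)$. Stokes' theorem gives $A(\tau)=\int_{\eta[0,\tau]}p\,dx+O(1)$.

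Lemmas 2 and 3 now give constants $C',C''$ with
$$A(\tau)\le C'+J_E\max_{\tau'\le\tau}\Theta(\tau')\le C''+\max_{\tau'\le\tau}\bigl[A(\tau')-cN(\tau')\bigr].$$
Choose $\tau_0$ so that $cN\ge C''+1$ on $[\tau_0,1)$, and let $\bar A(\tau)=\max_{[0,\tau]}A$. Then
$$\bar A(\tau)\le\max\{C''+\bar A(\tau_0),\ \bar A(\tau)-1\}.$$
So $A$ is bounded, which contradicts $A\ge cN$. ∎

## IV. Results

Call $(m,a,E)$ *elastic* if every point of $\partial\mathcal D^-$ lands on $\partial\mathcal D^+$. This is the case of coinciding separatrices: every atom that arrives with zero speed leaves with zero speed.

Call $(m,a,E)$ *chaotic* if, for every $\rho$, the energy level contains a hyperbolic horseshoe with infinitely many periodic orbits that reach $R_1>\rho$. The flow then has positive topological entropy. Along these orbits the FLI grows linearly for all initial vectors outside a proper subspace. These conclusions carry over to the planar molecule, since the collinear subspace is invariant.

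**Theorem.** *Fix a potential satisfying (H1)–(H3). There is a meagre set $Z$ of masses, of Lebesgue measure zero, such that every $(m,a)$ has a $\delta>0$ with the following properties.*

1. *For each $E\in(0,\delta)$, the triple $(m,a,E)$ is elastic or chaotic.*
2. *If $(m,a)\notin Z$, it is chaotic for all but countably many $E\in(0,\delta)$.*

The proof has three steps. We keep $\mathcal M$ and $\delta(\mathcal M)$ from Sec. III.

### A. Horseshoes

Suppose that $\zeta_*\in\partial\mathcal D^-$ lands on $\partial\mathcal D^+$. Let $G$ be the local flow map from $\Sigma^-$ to $\Sigma^+$ along its passage. We call $\zeta_*$ a *splitting point* if $G$ sends points of $\partial\mathcal D^-$ arbitrarily near $\zeta_*$ outside $\mathcal D^+$.

**Proposition 5.** *If there is no splitting point, the triple is elastic and the landing time is continuous on $\partial\mathcal D^-$. If there is one, the triple is chaotic and not elastic.*

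*Proof.* We first show that some point of $\partial\mathcal D^-$ lands. The core has finite Liouville volume, and the flow is injective on $\mathcal D^-\times[0,\infty)$. So $N<\infty$ almost everywhere on $\mathcal D^-$. Join an interior point that lands to $\partial\mathcal D^-$ by a simple regular arc in the disk.

Landing in the interior of $\mathcal D^+$ is an open condition, with continuous landing time. If it holds along the whole arc, we are done. Otherwise, by Lemma 4, the first point where it fails lands on $\partial\mathcal D^+$. The reversed passage then starts on $\partial\mathcal D^-$.

*Suppose there is no splitting point.* The points of $\partial\mathcal D^-$ that land then form an open set, with continuous landing time. By Lemma 4 this set is the whole circle. Its image is a simple closed curve in $\mathcal D^+$, and it encloses area $2\pi J_E$ by Stokes' theorem. The image is therefore $\partial\mathcal D^+$.

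*Suppose $\zeta_*$ is a splitting point.* Let $L:\Sigma^+\setminus\mathcal D^+\to\Sigma^-\setminus\mathcal D^-$ be the excursion map, and let $r$ be the turning radius of the excursion. The flow identifies the domain of $L$ with the cylinder $\{P=0,\ R>R_E\}$. So the sets $\mathcal A=\{r'\le r\le r''\}$ are annuli around $\mathcal D^+$. They satisfy $L\mathcal A=\iota\mathcal A$ and approach $\partial\mathcal D^+$ as $r'\to\infty$.

The angle gained under $L$ tends to infinity with $r$. Given $r'$, we can thus choose $r''$ so that every path crossing $\mathcal A$ within a sector of angle one is sent to a path making as many turns as we wish. We choose both annuli below in this way.

Make the following choices, in order.

- Take $\zeta_1\in\partial\mathcal D^-$ near $\zeta_*$ with $G\zeta_1\notin\mathcal D^+$.
- Take an annulus $\mathcal A_2$ separating $G\zeta_1$ from $\mathcal D^+$.
- Take a rectangle $B$ on the outer side of $\partial\mathcal D^-$, whose base is the short arc from $\zeta_*$ to $\zeta_1$. Make it so thin that $G$ sends its two ends to opposite sides of $\mathcal A_2$.
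- Take an annulus $\mathcal A_1$, with $r'$ as large as desired, such that $\iota\mathcal A_1$ separates the base of $B$ from its top.

The reversed passage has flow map $\bar G=\iota G^{-1}\iota$. Set $F=L\bar GLG$, and call a path in $B$ *horizontal* if it joins the two ends.

We use an elementary crossing fact. If two opposite sides of a rectangle lie on opposite sides of an annulus, then a path winding often enough within the annulus crosses the rectangle between its other two sides. In the universal cover, it crosses every lift of the rectangle that it passes.

Follow a horizontal path. Its image under $G$ crosses $\mathcal A_2$. After $L$, a subpath crosses $\iota G(B)$ between the images of the base and the top. After $\bar G$, this subpath crosses $\mathcal A_1$ inside $\iota B$. After the last $L$, it has horizontal subpaths on two consecutive turns, which can be prescribed independently of the path.

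The number of the turn defines two disjoint compact sets $B_0,B_1\subset B$. Every horizontal path has, in each of them, a subpath whose image under $F$ is horizontal. Nested subpaths realize every sequence of zeros and ones, as in Ref. [19]. So $F$ has a compact invariant set that factors onto the full two-shift.

Near this set $F$ is an analytic surface diffeomorphism. By Katok's theorem [20], a compact invariant set of positive entropy for such a map has hyperbolic horseshoes in every neighborhood. Their orbits make excursions close to those from $\mathcal A_1$, so the triple is chaotic.

The base of $B$ is itself horizontal. It therefore contains a point with bounded forward orbit, and the triple is not elastic. ∎

### B. Continuation in the masses

**Proposition 6.**

*(a) Near an elastic triple, the elastic triples are the zeros of an analytic function $\Delta$. On this set, the landing time is jointly continuous in the parameters and the point of $\partial\mathcal D^-$.*

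*(b) Fix $E<\delta(\mathcal M)$. If the elastic masses contain a nonempty open subset of $\mathcal M$, they contain the whole interior of $\mathcal M$.*

*Proof.* (a) By Proposition 5, the passages from $\partial\mathcal D^-$ at the given triple form a compact cylinder. The flow map $G$ along it extends analytically to nearby parameters. The curve $G(\partial\mathcal D^-)$ is then close to $\partial\mathcal D^+$ and encloses the same area. So it either equals $\partial\mathcal D^+$ or enters the interior of $\mathcal D^+$, and the second case is not elastic. We may take
$$\Delta=\int_{\partial\mathcal D^-}\bigl[(J-J^*)\circ G\bigr]^2\,d\varphi .$$

(b) Let $\mathcal O$ be the interior of the set of elastic masses. Let $\lambda(\tau)$, $0\le\tau\le1$, be a straight segment in the interior of $\mathcal M$, with $\lambda(\tau)\in\mathcal O$ for $\tau<1$. It suffices to prove that $\lambda(1)\in\mathcal O$. In the rest of this proof, constants may depend on $E$ and on the segment.

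Follow the point of $\partial\mathcal D^-$ with a fixed angle, and let $\varphi_+(\tau)$ be a continuous lift of its landing angle. Take $v$ tangent to $\partial\mathcal D^-$. It arrives tangent to $\partial\mathcal D^+$ modulo $X$, so
$$\Theta=\varphi_++O(1).$$

The first variation of the action at fixed energy is
$$\frac{dA}{d\tau}=\Bigl[p\,\frac{dx}{d\tau}\Bigr]_{\rm start}^{\rm end}-\int\partial_\tau H\,dt .$$
The starting term is bounded. The end point lies on $\partial\mathcal D^+$, which encloses area $2\pi J_E$. At that end, therefore,
$$p\,dx=J_E\,d\varphi_++dS+O(1)\,d\tau,$$
where $S(\varphi_+,\tau)$ is bounded and periodic in $\varphi_+$.

The function $\partial_\tau H$ is bounded in the core and is $O(P^2+w)$ in the channel. By (2), each visit to the channel satisfies
$$\int w\,dt\le C\int|\dot P|\,dt\le C,\qquad \int P^2dt\le C\int_{R_0}^\infty\sqrt w\,dR\le C .$$
So the renormalized action $\hat A=A-J_E\varphi_+-S$ obeys
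$$|d\hat A/d\tau|\le C(1+N).$$
Lemma 2 gives $\hat A\ge cN-C$. By Gronwall's inequality, $\hat A$ and $N$ stay bounded as $\tau\to1$.

By lower semicontinuity of $N$, every point of $\partial\mathcal D^-$ lands at $\lambda(1)$. None lands in the interior of $\mathcal D^+$, since that would persist for $\tau<1$. So $\lambda(1)$ is elastic. The function $\Delta$ at $\lambda(1)$ vanishes on a nonempty open set of masses, and hence for all nearby masses. Thus $\lambda(1)\in\mathcal O$. ∎

### C. An arc of masses that cannot all be elastic

For large $\Lambda$, let $\Gamma$ be the compact arc
$$a=\kappa\Lambda,\qquad m=(\sigma\Lambda)^{-2},\qquad \sigma=\sqrt{1-\kappa^2}\ge\Lambda^{-1/2}.$$
Most of its points are unphysical. Proposition 6 nevertheless allows us to use them.

**Proposition 7.** *Let $\Lambda$ be large enough, and let $\mathcal M$ contain $\Gamma$ in its interior. If $0<E<\min(\Lambda^{-2},\delta(\mathcal M))$, then some point of $\Gamma$ is not elastic.*

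*Proof.* We follow an arbitrary orbit arriving with zero speed up to the first zero of $P$. Constants in this proof are independent of $\Lambda$, $\kappa$, $E$ and the orbit.

Put $f=V_2'+W_x$ and recall that $P_2=p+\kappa\Lambda P$. The equations of motion give
$$\dot P=-W_u,\qquad \dot P_2=-f,\qquad \dot u=\Lambda^2P-\kappa\Lambda P_2,$$
$$\ddot u=-\Lambda^2W_u+\kappa\Lambda f,\qquad \dot x=\sigma^2P_2-\kappa\dot u/\Lambda .$$
The energy is
$$E=\frac{\dot u^2}{2\Lambda^2}+\frac{\sigma^2P_2^2}2+V_2+W.\tag5$$
Fix $u_0$ large. For $u\ge u_0$ we have $W_u\asymp w(u)$, and (1) gives
$$|x|,\ |p|,\ |f|\le C\sqrt{E+w(u)}.\tag6$$
Define $u_1$ by $w(u_1)=M\Lambda^{-2}$, where $M$ is a large constant fixed before $\Lambda$.

*From infinity to $u_1$.* Here $x,p=O(1/\Lambda)$ by (6), so $R-u=O(1)$. Since $P$ is negative and decreasing, the orbit reaches $u_1$. Integrating $d(P^2)/dR=-2mW_u$ from infinity gives $P^2/m\asymp\Lambda^{-2}$ on arrival. At that moment, therefore,
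$$P_2=-\frac{\kappa b}{\sigma\Lambda}+O(1/\Lambda),\qquad c\le b\le C.$$

*From $u_1$ to $u_0$.* Here $\Lambda\sqrt w\ge\sqrt M$. For $M$ large, (6) gives $\ddot u\le-c\Lambda^2w$. So $u$ decreases, with
$$\dot u^2\ge c\Lambda^2\bigl(w(u)-w(u_1)\bigr).$$
This stage lasts a time $O(1)$. Since $u_1-u_0=O(\log\Lambda)$, it satisfies $\int\sqrt w\,dt=O(\Lambda^{-1}\log\Lambda)$. The equations for $P_2$ and $x$ now give
$$P_2=-\frac{\kappa b}{\sigma\Lambda}+O\Bigl(\frac{\log\Lambda}\Lambda\Bigr),\qquad x=O\Bigl(\frac{\log\Lambda}\Lambda\Bigr).\tag7$$

*Inside $u_0$.* As $\Lambda\to\infty$, both quantities in (7) tend to zero uniformly. By (5), $\dot u/\Lambda\to-\sqrt{-2W(u_0,0)}$ at $u_0$. In the time $\Lambda t$, the motion therefore converges on bounded intervals to the zero-energy solution of $u''=-W_u(u,0)$. By (H3), this solution turns after a finite time, with $u''>0$. Also $\Lambda P=\dot u/\Lambda+\kappa P_2$ converges to $u'$, together with its derivative.

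Hence $P$ has a first zero. It is simple, and it depends continuously on $\kappa$ and on the orbit. Estimate (7) still holds there, and $p=P_2$ because $P=0$.

At the two ends of $\Gamma$, the first term in (7) has size $\Lambda^{-1/2}$ and dominates the error. We conclude:

$(*)$ *At the first zero of $P$, all these orbits have $p<0$ at the end of $\Gamma$ with $\kappa>0$, and all have $p>0$ at the other end.*

The pairs $(\kappa,\zeta)$ with $\zeta\in\partial\mathcal D^-$ form a connected cylinder. By $(*)$, one of these orbits has $p=0$ at the first zero of $P$. It comes to rest and retraces its path, so $P$ vanishes exactly once along it.

Suppose that all of $\Gamma$ is elastic. The reverse of each orbit then also arrives with zero speed. So the last zero of $P$ is simple, and it is continuous on the cylinder by Proposition 6(a). The set where the first and last zeros agree is nonempty and closed. It is also open, because simple zeros are locally unique. It is therefore the whole cylinder.

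At an end of $\Gamma$, an orbit and its reverse then have opposite values of $p$ at their first zeros of $P$. This contradicts $(*)$. ∎

### D. Proof of the theorem

Exhaust the half-plane by rectangles $\mathcal M_n$ that contain $\Gamma$ in their interiors, and let $\delta_n=\min(\Lambda^{-2},\delta(\mathcal M_n))$. For given masses, take $\delta=\delta_n$, where $\mathcal M_n$ contains them in its interior. Statement 1 is then Proposition 5.

Fix $E<\delta_n$. By Propositions 6(b) and 7, the elastic masses in the interior of $\mathcal M_n$ contain no nonempty open set. By Proposition 6(a), they are covered by countably many zero sets of nonzero analytic functions. They thus form a meagre null set. Let $Z$ be the union of these sets over all $n$ and all rational $E\in(0,\delta_n)$.

If $(m,a)\notin Z$, no rational energy in $(0,\delta)$ is elastic. Near any elastic energy, the analytic function $\Delta(m,a,\cdot)$ is therefore not identically zero. So each elastic energy is isolated from the others, and there are at most countably many. All remaining energies are chaotic. ∎

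## Conclusions

For almost all masses, we have proved that collinear hyperbolic chaos with an arbitrarily stretched CS bond occurs at energies arbitrarily close to dissociation. The result holds for every potential satisfying (H1)–(H3), including the OCS surface of Ref. [3]. Where Ref. [5] computed finitely many collinear hyperbolic orbits, the theorem gives horseshoes with infinitely many, positive entropy, and linear growth of the FLI for all time. It needs neither the perturbative regime of Refs. [9–11] nor an assumption that the separatrices split.

The result has several limits. It concerns energies just above the threshold, not at or below it, and $\delta$ is not explicit. The null set $Z$ is not located, so no single prescribed triple of masses is certified. The barrier is constructed only in the collinear subspace. Finally, we have not checked (H1)–(H3) for the original coefficients of Ref. [1], which were used in Ref. [5].
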